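\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Equiangular tight frames in dimension 3 by hand]{Classifying the complex equiangular tight frames in dimension 3 by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Sz\"oll\H{o}si's classification of the complex equiangular tight frames in $\C^3$. It includes the nonexistence of such a frame with eight vectors and the determination of all those with nine vectors. The Gr\"obner basis computations and computer searches of the original proof are replaced by elementary linear algebra, Newton's identities and parity arguments.
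\end{abstract}

\maketitle

\section{Introduction}
Let $n\geq m\geq 2$. Unit vectors $\varphi_1,\dots,\varphi_n\in\C^m$ form a complex equiangular tight frame, or briefly an $(n,m)$-frame, if they meet the Welch bound \cite{W}, that is, if
\begin{equation}\label{al}
|\langle\varphi_i,\varphi_j\rangle|=\alpha:=\sqrt{\frac{n-m}{m(n-1)}}\qquad\text{whenever $i\neq j$}.
\end{equation}
Here $\langle x,y\rangle=x^\ast y$. The $(m^2,m)$-frames are the SIC-POVMs of quantum theory \cite{Z}. Sz\"oll\H{o}si \cite{Sz} determined all $(n,3)$-frames. They exist precisely for $n\in\{3,4,6,7,9\}$. Up to equivalence there is a single one for each of $n=3,4,7$, and an explicit one-parameter family for each of $n=6,9$. His treatment of $n=6,7,8,9$ relies on Gr\"obner bases, and the last two cases took hours of machine time and tens of gigabytes of memory.

Two of these cases have been revisited. Hughston and Salamon \cite{HS} gave a geometric proof for $n=9$, whose final step is again a Gr\"obner basis computation. Fickus, Jasper and Mixon \cite{FJM} proved without a computer that there is no $(n,m)$-frame with $m^2-m+1<n<m^2$, which covers $n=8$. Their argument, which they attribute to an internal model at OpenAI, pairs off the eigenspaces of the real part of a derived Gram matrix. We know of no earlier computer-free proof of the whole classification, or of the case $n=9$.

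The paper is organized as follows. In Section~\ref{s2} we recall the basic properties of Gram matrices and derive a matrix identity which governs the cases $n=7,8$. In Section~\ref{s3} we use vanishing power sums to locate three special vectors in every $(9,3)$-frame. In Section~\ref{s4} we go through the values of $n$ in turn. All the facts about frames that we use are proved along the way.

The classification itself is Sz\"oll\H{o}si's, and our contribution is the proof. For $n=9$ we start from an observation of Appleby, Bengtsson, Flammia and Goyeneche \cite[Section~3.1]{ABFG}: the self-adjoint complex Hadamard matrices of order $9$ with diagonal $1$ are closed under entrywise squaring. The main point is to square \emph{twice}. The first, second and fourth power sums of a normalized row then vanish, and this forces the row to be invariant under multiplication by a cube root of unity. That is the structure which the largest computation in \cite{Sz} was needed to establish. For $n=7,8$ we look at the self-adjoint matrices orthogonal to all the projections $\varphi_i\varphi_i^\ast$. For $n=8$ this leaves a two-line argument, shorter though much less general than that of \cite{FJM}.

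\section{Gram matrices and projections}\label{s2}
The Gram matrix $G=[\langle\varphi_i,\varphi_j\rangle]$ determines a frame up to a unitary transformation. Two matrices are called equivalent if one arises from the other through conjugation by a permutation matrix and a unitary diagonal matrix. For Gram matrices this amounts to reordering the vectors and multiplying them by unimodular scalars, and we use the same word for the frames. We begin with the well-known case of equality in the Welch bound.

\begin{lemma}\label{welch}
Let $M$ be a self-adjoint matrix of order $n\geq m$ and rank at most $m$, with $\Tr M=n$ and $\Tr M^2=n^2/m$. Then $M$ has the eigenvalue $n/m$ with multiplicity $m$, and its other eigenvalues are $0$.
\end{lemma}
\begin{proof}
Let $\lambda_1,\dots,\lambda_m$ be $m$ of the eigenvalues, including all the nonzero ones. Then $\sum_i(\lambda_i-n/m)^2=n^2/m-2n^2/m+n^2/m=0$.
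\end{proof}

By \eqref{al}, the Gram matrix of an $(n,m)$-frame has $\Tr G^2=n+n(n-1)\alpha^2=n^2/m$, so the lemma applies. Put $P_i:=\varphi_i\varphi_i^\ast$. The matrices $G$ and $\sum_iP_i$ have the same nonzero eigenvalues, and hence
\begin{equation}\label{tight}
G^2=\frac nmG,\qquad \sum_{i=1}^nP_i=\frac nmI.
\end{equation}
Conversely, let $G$ be self-adjoint of order $n$, with diagonal $1$, off-diagonal entries of modulus $\alpha$, and $G^2=\frac nmG$. Then $G$ is positive semidefinite of rank $m$, so it is the Gram matrix of an $(n,m)$-frame. In particular, if an $(n,m)$-frame with $n\geq m+2$ has Gram matrix $G$, then $(nI-mG)/(n-m)$ is the Gram matrix of an $(n,n-m)$-frame, its Naimark complement.

The self-adjoint $m\times m$ matrices form a real vector space of dimension $m^2$ with inner product $\Tr(XY)$. The next lemma takes the usual proof of Gerzon's bound $n\leq m^2$ (see \cite{LS}) one step further.

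\begin{lemma}\label{comp}
Every $(n,m)$-frame has $r:=m^2-n\geq0$. Moreover, there are orthonormal self-adjoint $m\times m$ matrices $A_1,\dots,A_r$ such that $\Tr A_k=0$ and $\varphi_i^\ast A_k\varphi_i=0$ for all $i,k$, and
\begin{equation}\label{squares}
A_1^2+\dots+A_r^2=\frac rmI.
\end{equation}
\end{lemma}
\begin{proof}
As $m\alpha^2<1$, the equation $m\beta^2-2\beta+\alpha^2=0$ has a real root $\beta<1/m$. The matrices $E_i:=(P_i-\beta I)/\sqrt{1-\alpha^2}$ satisfy
\[\Tr(E_iE_j)=\frac{|\langle\varphi_i,\varphi_j\rangle|^2-\alpha^2}{1-\alpha^2}=\delta_{ij}.\]
Thus $n\leq m^2$, and we can complete the $E_i$ to an orthonormal basis by matrices $A_1,\dots,A_r$. By \eqref{tight}, $\sum_iE_i$ is a nonzero multiple of $I$. So each $A_k$ is orthogonal to $I$, and therefore also to every $P_i$.

The sum of the squares of the members of an orthonormal basis is unchanged by a real orthogonal change of basis. For the standard basis, consisting of the matrices $e_{ss}$, $(e_{st}+e_{ts})/\sqrt2$ and $\mathbf{i}(e_{st}-e_{ts})/\sqrt2$ with $s<t$, it equals $mI$. Hence $\sum_iE_i^2+\sum_kA_k^2=mI$. But $\sum_iE_i^2$ is a scalar matrix, by \eqref{tight} and $P_i^2=P_i$. So $\sum_kA_k^2$ is scalar too, and its trace is $r$.
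\end{proof}

\section{Power sums and Hadamard matrices}\label{s3}
Throughout, $\omega:=e^{2\pi\mathbf{i}/3}$. Part (a) of the following lemma is folklore. A similar use of vanishing power sums and of relation \eqref{selfinv}, for four numbers, occurs in Li's computer-assisted classification of the $(16,4)$-frames \cite[Lemma~3.2]{Li}.

\begin{lemma}\label{power}
Let $z_1,\dots,z_n$ be unimodular, and put $p_s:=\sum_kz_k^s$.
\begin{enumerate}[\upshape(a)]
\item If $n=4$ and $p_1=0$, then the $z_k$ are, in some order, $a,-a,b,-b$.
\item If $n=9$ and $p_1=p_2=p_4=0$, then the $z_k$ split into three triples of the form $b,b\omega,b\omega^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e_s$ be the elementary symmetric functions of the $z_k$. From $\ov{z_k}=1/z_k$ we get
\begin{equation}\label{selfinv}
e_{n-s}=e_n\ov{e_s}.
\end{equation}
In case (a) this gives $e_1=e_3=0$, so $\prod_k(z-z_k)$ is a polynomial in $z^2$. In case (b), Newton's identities
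\[e_1=p_1,\qquad 2e_2=e_1p_1-p_2,\qquad 4e_4=e_3p_1-e_2p_2+e_1p_3-p_4\]
give $e_1=e_2=e_4=0$. Then $e_8=e_7=e_5=0$ by \eqref{selfinv}, so $\prod_k(z-z_k)$ is a polynomial in $z^3$.
\end{proof}

Let $\mathcal H$ be the set of self-adjoint complex Hadamard matrices of order $9$ with diagonal $1$. These are the self-adjoint matrices $H$ with unimodular entries, diagonal $1$ and $H^2=9I$. For $(n,m)=(9,3)$ we have $\alpha=1/2$, and for $G=(3I-H)/2$ the equations $H^2=9I$ and $G^2=3G$ are equivalent. So $H\in\mathcal H$ if and only if $G$ is the Gram matrix of a $(9,3)$-frame. We write $M^{(s)}$ for the entrywise $s$th power of a matrix $M$.

\begin{lemma}[{\cite[Section~3.1]{ABFG}}]\label{square}
If $H\in\mathcal H$, then $H^{(2)}\in\mathcal H$.
\end{lemma}
\begin{proof}
Let $\varphi_1,\dots,\varphi_9$ be a frame with Gram matrix $G=(3I-H)/2$. Then $G^{(2)}$ is the Gram matrix of the symmetric tensors $\varphi_i\otimes\varphi_i$, so its rank is at most $6$. Its trace is $9$, and the trace of its square is $9+72/16=9^2/6$. By Lemma~\ref{welch} its eigenvalues are $3/2$ and $0$. Hence $H^{(2)}=4G^{(2)}-3I$ has eigenvalues $\pm3$, and its square is $9I$.
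\end{proof}

We can now prove the key fact about nine vectors.

\begin{proposition}\label{triple}
Every $H\in\mathcal H$ is equivalent to a matrix whose leading $3\times3$ submatrix has all entries equal to $1$.
\end{proposition}
\begin{proof}
Write $H=[h_{ij}]$. After conjugation by a unitary diagonal matrix, the first row and column of $H$ consist of ones. The products $t_{ijk}:=h_{ij}h_{jk}h_{ki}$ are unchanged by such conjugations, and $t_{1jk}=h_{jk}$. It suffices to find distinct $i,j,k$ with $t_{ijk}=1$, for we may then move these indices to $1,2,3$ and normalize the first row again.

Fix $i\neq j$. By Lemma~\ref{square}, applied twice, rows $i$ and $j$ are orthogonal in each of $H$, $H^{(2)}$ and $H^{(4)}$. Thus
\[\sum_{k=1}^9t_{ijk}^s=h_{ij}^s\sum_{k=1}^9h_{jk}^s\ov{h_{ik}^s}=0\qquad\text{for $s=1,2,4$}.\]
Since $t_{iji}=t_{ijj}=1$, Lemma~\ref{power}(b) shows that $t_{ij1},\dots,t_{ij9}$ are, in some order,
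\[1,\ 1,\ \omega,\ \omega,\ \omega^2,\ \omega^2,\ b,\ b\omega,\ b\omega^2,\]
where $b$ depends on $i$ and $j$. If $b^3=1$, then a third $1$ occurs in this list and we are done. So suppose that $b^3\neq1$ for every pair $i\neq j$. Then
\begin{equation}\label{three}
\text{exactly three of $t_{ij1}^3,\dots,t_{ij9}^3$ differ from $1$, and these three are equal.}
\end{equation}

Apply \eqref{three} to the pairs $1,i$. For each $i\geq2$, row $i$ of $H^{(3)}$ takes a constant value $c_i\neq1$ on a three-element set $N_i\subset\{2,\dots,9\}$, and the value $1$ elsewhere. If $k\in N_i$, then $c_k=\ov{c_i}$ because $H^{(3)}$ is self-adjoint.

Choose $j\geq3$ outside $N_2$. Then $t_{2jk}^3=h_{jk}^3/h_{2k}^3$, so by \eqref{three} rows $2$ and $j$ of $H^{(3)}$ differ in exactly three positions. Hence $N_2$ and $N_j$ are not disjoint, and a common element $k$ gives $c_2=\ov{c_k}=c_j$. The two rows therefore differ precisely on the symmetric difference of $N_2$ and $N_j$. This set has the even size $6-2|N_2\cap N_j|$, a contradiction.
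\end{proof}

\section{The classification in $\C^3$}\label{s4}
By Lemma~\ref{comp} we have $3\leq n\leq9$. For $n=3$ the Gram matrix is $I$. For $n=4$ the matrix $4I-3G$ is positive semidefinite of rank $1$ with diagonal $1$, so it is equivalent to the all-ones matrix $J$. Thus $G$ is equivalent to $(4I-J)/3$, the Gram matrix of a regular tetrahedron. For $n=5$ the Naimark complement would be a $(5,2)$-frame, which Lemma~\ref{comp} excludes. The first case that needs work is $n=6$; see \cite{ET} for more on such frames and their relation to conference matrices.

\begin{proposition}[{\cite[Proposition~4.1]{Sz}}]\label{six}
Up to equivalence, the Gram matrices of the $(6,3)$-frames are the matrices $I+Q(a)/\sqrt5$, where $|a|=1$ and
\[Q(a)=\left[\begin{array}{rrrrrr}
0&1&1&1&1&1\\
1&0&a&-a&-1&1\\
1&\ov a&0&1&-\ov a&-1\\
1&-\ov a&1&0&\ov a&-1\\
1&-1&-a&a&0&1\\
1&1&-1&-1&1&0
\end{array}\right].\]
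\end{proposition}
\begin{proof}
Put $Q=[q_{ij}]:=\sqrt5(G-I)$. The conditions on $G$ say that $Q$ is self-adjoint with zero diagonal, unimodular off-diagonal entries and pairwise orthogonal rows. By inspection, $Q(a)$ has these properties. Given any such $Q$, normalize its first row to $(0,1,1,1,1,1)$, and call the matrix left after deleting the first row and column the core. Each row of the core sums to zero, so by Lemma~\ref{power}(a) its nonzero entries have the form $a,-a,b,-b$.

We claim that $a$ or $b$ is real. After a permutation, the row in question is the second row of $Q$, and rows $2$ and $3$ are
\[(1,0,a,-a,b,-b)\qquad\text{and}\qquad(1,\ov a,0,x,y,z).\]
Orthogonality of row $3$ to rows $1$ and $2$ gives
\[y+z=-(\ov a+x),\qquad y-z=b(x\ov a-1).\]
Adding the squared moduli, we get $4=4-4\operatorname{Im}a\operatorname{Im}x$. If $a$ is not real, then $x=\pm1$, and so
\[\frac{y-z}{y+z}=-bx\,\frac{\ov a-x}{\ov a+x}.\]
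Both fractions are purely imaginary, since $y,z,\ov a,x$ are unimodular, and the second is nonzero. Hence $b$ is real, as claimed.

If no row of the core were real, then each of its five rows would contain exactly one entry $1$. This is impossible, because these entries come in symmetric pairs. So some row is real, and after a permutation the last row of $Q$ is $(1,1,-1,-1,1,0)$. For $2\leq j\leq5$, orthogonality of row $j$ to rows $1$ and $6$ now reads
\[q_{j2}+q_{j5}=-\tfrac12(1+q_{j6}),\qquad q_{j3}+q_{j4}=\tfrac12(1-q_{j6}).\]
It follows that $q_{25}=-1$ and $q_{34}=1$, and that the block in rows $2,5$ and columns $3,4$ has zero row and column sums. Thus $Q=Q(q_{23})$.
\end{proof}

For seven vectors we recover the harmonic frame of the Singer difference set modulo $7$; see \cite{XZG}.

\begin{proposition}[{\cite[Proposition~4.2]{Sz}}]\label{seven}
Let $\zeta:=e^{2\pi\mathbf{i}/7}$. The vectors $(\zeta^k,\zeta^{-2k},1)/\sqrt3$, $0\leq k\leq6$, form a $(7,3)$-frame, and every $(7,3)$-frame is equivalent to it.
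\end{proposition}
\begin{proof}
Here $\alpha^2=2/9$. The given vectors form a frame, because for $1\leq k\leq 6$ we have $|\zeta^k+\zeta^{-2k}+1|^2=3+\sum_{s=1}^6\zeta^{sk}=2$.

Now take any $(7,3)$-frame. Lemma~\ref{comp} provides traceless orthonormal matrices $A,B$ with $A^2+B^2=\frac23I$. If $A$ is singular, then its eigenvalues are $0,\pm1/\sqrt2$, so $B^2=\frac23I-A^2$ is invertible. We may therefore assume that $A$ is invertible. As $\Tr A=0$, no two eigenvalues of $A$ then sum to zero. Hence $A$ is a polynomial in $A^2=\frac23I-B^2$, and it commutes with $B$.

Choose an orthonormal basis of $\C^3$ in which both $A$ and $B$ are diagonal. They span the real traceless diagonal matrices, so $\varphi_k^\ast A\varphi_k=\varphi_k^\ast B\varphi_k=0$ says that the three coordinates of $\varphi_k$ have equal moduli. After rescaling the frame vectors and the coordinates by unimodular numbers,
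\[\varphi_k=(x_k,y_k,1)/\sqrt3,\qquad |x_k|=|y_k|=1,\qquad x_1=y_1=1.\]
Regard $x$ and $y$ as vectors in $\C^7$, with entrywise multiplication, and form the $7\times7$ matrix with columns
\begin{equation}\label{basis}
1,\quad x,\quad \ov x,\quad y,\quad \ov y,\quad x\ov y,\quad \ov xy.
\end{equation}
The inner product of its rows $k$ and $l$ is $|\ov{x_k}x_l+\ov{y_k}y_l+1|^2-2=7\delta_{kl}$. So the columns \eqref{basis} are an orthogonal basis of $\C^7$.

The inner products of $1,x,y,x\ov y,\ov xy$ with $xy$ are, respectively,
\[\langle\ov y,x\rangle,\quad\langle1,y\rangle,\quad\langle1,x\rangle,\quad\langle\ov y,y\rangle,\quad\langle\ov x,x\rangle,\]
and all of these vanish. Therefore $xy=p\ov x+q\ov y$ for some scalars $p,q$. Taking squared moduli entrywise gives
\[1=|p|^2+|q|^2+p\ov q\,\ov xy+\ov pq\,x\ov y,\]
so $pq=0$ by the independence of \eqref{basis}. Interchanging $x$ and $y$ if necessary, we have $q=0$, and then $p=1$ since $x_1=y_1=1$. Thus $y=x^{-2}$, and \eqref{basis} consists of the powers $x^s$ with $-3\leq s\leq3$. Their orthogonality gives $\sum_kx_k^s=0$ for $1\leq s\leq6$. By Newton's identities and $x_1=1$, we conclude that $\prod_k(z-x_k)=z^7-1$.
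\end{proof}

The case of eight vectors is now immediate.

\begin{theorem}[{cf.\ \cite[Theorem~4.3]{Sz}, \cite{FJM}}]\label{eight}
If $m\geq3$ is odd, then there is no $(m^2-1,m)$-frame. In particular, there is no $(8,3)$-frame and no $(8,5)$-frame.
\end{theorem}
\begin{proof}
Lemma~\ref{comp} would give a traceless matrix $A$ with $A^2=I/m$, but an odd number of eigenvalues $\pm1/\sqrt m$ cannot sum to zero. An $(8,5)$-frame would have an $(8,3)$-frame as its Naimark complement.
\end{proof}

It remains to treat nine vectors. The following frames go back to Zauner \cite{Z}, and are called midpoint solutions in \cite{HS}.

\begin{example}\label{ex9}
Let $|a|=1$, and for $r=0,1,2$ put
\[u_r=\frac{(0,\omega^{-r},-\omega^r)}{\sqrt2},\qquad v_r=\frac{(\omega^r,-1,0)}{\sqrt2},\qquad w_r=\frac{(-a\omega^{-r},0,1)}{\sqrt2}.\]
The Gram matrix of $u_0,u_1,u_2,v_0,v_1,v_2,w_0,w_1,w_2$ is $(3I-H_9(a))/2$, where
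\[H_9(a)=\left[\begin{array}{c|c|c}
1&\omega^r&\omega^{-r}\\ \hline
\omega^{-s}&\omega^{r-s}&a\omega^{-r-s}\\ \hline
\omega^s&\ov a\omega^{r+s}&\omega^{s-r}
\end{array}\right].\]
Each cell shows the $(r,s)$ entry of a $3\times3$ block, for $0\leq r,s\leq2$. All entries are unimodular, so the vectors form a $(9,3)$-frame and $H_9(a)\in\mathcal H$. This is exactly the matrix $H_9^{(1)}(a)$ of \cite[Example~4.5]{Sz}.
\end{example}

\begin{theorem}[{\cite[Theorem~4.6]{Sz}}]\label{nine}
Every self-adjoint complex Hadamard matrix of order $9$ with diagonal $1$ is equivalent to $H_9(a)$ for some unimodular $a$.
\end{theorem}
\begin{proof}
Let $H\in\mathcal H$, and take a $(9,3)$-frame with Gram matrix $(3I-H)/2$. By Proposition~\ref{triple} we may assume that its first three vectors have pairwise inner products $-1/2$. They then have the same Gram matrix as $u_0,u_1,u_2$, so after a unitary transformation they are equal to $u_0,u_1,u_2$.

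Let $\varphi=(x,y,z)$ be one of the other six vectors. The conditions $|\langle u_r,\varphi\rangle|=1/2$ read
\[|y|^2+|z|^2-2\operatorname{Re}(\omega^{2r}y\ov z)=\tfrac12\qquad\text{for $r=0,1,2$}.\]
Their sum gives $|y|^2+|z|^2=1/2$, and then $y\ov z=0$. So, up to a unimodular factor, $\varphi$ is either $(b,-1,0)/\sqrt2$ or $(b,0,1)/\sqrt2$, with $|b|=1$.

Two frame vectors of the same type, with parameters $b$ and $b'$, satisfy $|1+\ov bb'|=1$, that is, $b'/b\in\{\omega,\omega^2\}$. There are thus at most three vectors of each type, and hence exactly three, with parameters of the form $b,b\omega,b\omega^2$. Finally, multiplying the first coordinate by a suitable unimodular number fixes $u_0,u_1,u_2$ and turns the vectors of the first type into $v_0,v_1,v_2$. Those of the second type become $w_0,w_1,w_2$ for some $a$.
\end{proof}

\begin{corollary}[{\cite[Corollary~4.7]{Sz}}]
Up to equivalence, the Gram matrices of the $(9,3)$-frames are the matrices $(3I-H_9(a))/2$ with $|a|=1$.
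\end{corollary}

This completes the classification. The repeated squaring is special to dimension $3$. For $m\geq3$, the tensor squares of an $(m^2,m)$-frame form a frame in dimension $m(m+1)/2$, whose Naimark complement lies in dimension $m(m-1)/2$; see \cite{ABFG}. Only for $m=3$ does this lead back to the original dimension.

\end{document}
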